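# Simple envelopes of groups with dense quasi-centre, and amenable simple $p$-adic Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caprace, Minasyan and Osin constructed topologically simple $p$-adic Lie groups with abelian Lie algebras. We determine all open subgroups of such groups. More generally, a totally disconnected locally compact group with non-trivial quasi-centre is open in a topologically simple group if and only if its quasi-centre is dense. It is open in an abstractly simple group if and only if it equals its quasi-centre. In each positive dimension we construct a continuum of second countable, topologically simple $p$-adic Lie groups that are torsion-free and elementary amenable. We also construct topologically simple $p$-adic Lie groups with abelian Lie algebra that have a compactly generated extension by $\mathbf Z$.

## 1. Introduction

We write t.d.l.c. for Hausdorff, totally disconnected and locally compact. The *quasi-centre* $\mathrm{QZ}(H)$ of a topological group $H$ is the normal subgroup of elements with open centraliser. For a $p$-adic Lie group it is the kernel of the adjoint representation, and so is closed (see [CMO, §1]).

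Following [BEW], an *envelope* of $H$ is a topological group $G$ containing $H$ as an open subgroup. In that case $\mathrm{QZ}(H)=H\cap \mathrm{QZ}(G)$. An envelope of a $p$-adic Lie group is a $p$-adic Lie group with the same Lie algebra.

### Known results

Willis [W] constructed non-discrete topologically simple t.d.l.c. groups with dense quasi-centre. No such group is compactly generated [BEW, Theorem 4.8]. Caprace and Monod [CM] asked for $p$-adic Lie examples. To my knowledge, the best previous result is the following.

**Theorem** (Caprace–Minasyan–Osin [CMO]). *For every prime $p$ and every $d\ge1$ there is a continuum of abstract isomorphism classes of second countable, topologically simple $p$-adic Lie groups of dimension $d$ with abelian Lie algebra.*

Their proof uses small cancellation theory over central extensions of acylindrically hyperbolic groups. It also gives topologically simple envelopes of finite products $\mathbf Z_{p_1}^d\times\dots\times\mathbf Z_{p_t}^d$ that contain a prescribed countable group as a discrete subgroup. Their groups are not abstractly simple, and I know of no earlier amenable, topologically simple $p$-adic Lie group of positive dimension.

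The general question of which compact groups have simple envelopes is posed in [BEW, §1.3] and [GRW, Question 1.1]. When the quasi-centre is trivial, it reduces to a question about the abstract commensurator (see [GRW, §1]).

### New results

Our first theorem settles the complementary case, without assuming compactness.

**Theorem A.** *Let $H$ be a t.d.l.c. group.*

1. *If $\mathrm{QZ}(H)$ is dense, then $H$ has a topologically simple envelope. If $H$ is also second countable, it has $2^{\aleph_0}$ second countable, topologically simple envelopes that are pairwise non-isomorphic as abstract groups.*
2. *If $\mathrm{QZ}(H)=H$, then $H$ has an abstractly simple envelope.*

*These envelopes can be chosen torsion-free if $H$ is torsion-free. When $\mathrm{QZ}(H)\neq1$, the hypotheses on the quasi-centre in (1) and (2) are also necessary.*

In particular, every abelian t.d.l.c. group has simple envelopes of both kinds. Examples are $\mathbf Q_p^d$, $\widehat{\mathbf Z}$, $\mathbf Z_p^{\mathbf N}$ and the finite adèles.

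**Theorem B.** *Let $H$ be a second countable, amenable t.d.l.c. group with dense quasi-centre. Suppose that $H$ is compactly generated or has open centre. Then all the envelopes in Theorem A can in addition be chosen amenable. If $H$ is elementary amenable as an abstract group, they can be chosen elementary amenable as abstract groups.*

For $p$-adic Lie groups we obtain the following strengthening of the theorem of [CMO].

**Corollary C.** *Let $p$ be a prime and $d\geq 1$.*

1. *There is a continuum of abstract isomorphism classes of second countable, topologically simple $p$-adic Lie groups of dimension $d$ with abelian Lie algebra that are torsion-free and elementary amenable as abstract groups.*
2. *There is an abstractly simple, torsion-free, elementary amenable $p$-adic Lie group of dimension $d$ with abelian Lie algebra.*
3. *A $p$-adic Lie group $H$ is an open (equivalently, closed) subgroup of a topologically simple $p$-adic Lie group with abelian Lie algebra if and only if its adjoint representation is trivial. The simple group can be chosen second countable if $H$ is.*

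The group in (2) cannot be second countable, since in a second countable group a quasi-central element has countable normal closure.

Although these simple groups cannot be compactly generated, a single automorphism can make up the difference.

**Theorem D.** *Let $H$ be a second countable $p$-adic Lie group of positive dimension with trivial adjoint representation. Then $H$ has a second countable, topologically simple envelope $G$ for which some semidirect product $G\rtimes\mathbf Z$ is a compactly generated $p$-adic Lie group. Every non-trivial closed normal subgroup of $G\rtimes \mathbf Z$ contains $G$.*

It follows that a problem of Glöckner [G, Problem 1], answered negatively in [CMO], has a negative answer even for compactly generated groups (Corollary 5.1).

Finally, classifying these simple groups in any fixed dimension includes classifying all countable torsion-free groups.

**Theorem E.** *Fix $p$ and $d\ge1$. To every countable torsion-free group $Q$ one can associate a second countable, topologically simple $p$-adic Lie group $G_Q$ of dimension $d$ with abelian Lie algebra, so that $G_Q\cong G_{Q'}$ as topological groups if and only if $Q\cong Q'$.*

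The proofs use no small cancellation theory. Theorem A adapts the embedding method of Higman, Neumann and Neumann [HNN]. Iterated amalgams were used earlier to build $p$-adic Lie groups in [G]. The main step for Theorem B is a version of Hall's wreath powers [H2] that keeps a given subgroup central, combined with a commutator trick in the style of [NN]. Theorem D uses the twisted Brin–Thompson groups of Belk and Zaremsky [BZ].

We use Britton's lemma and Bass–Serre theory [S] freely, and write $[g,h]=ghg^{-1}h^{-1}$.

## 2. A simplicity criterion

**Lemma 2.1.** *Let $H$ be a t.d.l.c. group contained in an abstract group $K=\langle H,Y\rangle$. Suppose that conjugation by each $y\in Y$ restricts to a topological isomorphism between two open subgroups of $H$. Then $K$ has a unique group topology making it an envelope of $H$. If $H$ is second countable and $Y$ is countable, then $K$ is second countable.*

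*Proof.* The identity neighbourhoods of $H$ generate a filter on $K$. This filter is invariant under conjugation by $H$ and by $Y$, hence by $K$. It is therefore the filter of identity neighbourhoods of a unique group topology. Under the countability assumptions $K$ is $\sigma$-compact, so $H$ has countable index in $K$. ∎

The lemma applies in particular when each $y\in Y$ centralises an open subgroup of $H$.

**Definition.** Let $H$ be a t.d.l.c. group and $D\subseteq\mathrm{QZ}(H)$. A *hull* of $(H,D)$ is an envelope $G$ of $H$, together with a normal subgroup $S$ of $G$, such that:

- **(H1)** $D\subseteq S\le \mathrm{QZ}(G)$ and $G=SH$.
- **(H2)** $S$ is simple and lies in every non-trivial normal subgroup of $G$.
- **(H3)** If $H$ is second countable and $D$ is countable, then $G$ is second countable and $S$ is countable.
- **(H4)** If $H$ is torsion-free, then so is $G$.

We will construct hulls as unions of chains $H=G_0\le G_1\le\cdots$ with $G_n=\langle H,Y_n\rangle$. Here $\emptyset=Y_0\subseteq Y_1\subseteq\cdots$, and each element of each $Y_n$ centralises an open subgroup of $H$. For such a chain, let $S_n$ be the normal closure of $D\cup Y_n$ in $G_n$, and put
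$$G=\bigcup_n G_n,\qquad S=\bigcup_n S_n .$$
By Lemma 2.1, $G$ is an envelope of $H$, and (H1) holds.

If $H$ is second countable and $D\cup Y_n$ is countable, then $S_n$ is countable, because open centralisers have countable index in $G_n$. In both of our constructions, $Y_{n+1}$ will then be countable as well. So (H3) will follow by induction.

To obtain (H2), we use the following notion. Given a subgroup $V$, call an element $a$ *$V$-transverse* if it centralises $V$ and $a^k\notin V$ for all $k\ge1$. Then $\langle V,a\rangle= V\times\langle a\rangle\cong V\times\mathbf Z$. An element of a t.d.l.c. group is *transverse* if it is $V$-transverse for some compact open subgroup $V$. It is then also $V'$-transverse for every $V'\le V$.

**Lemma 2.2.** *Let $S$ be a normal subgroup of a non-trivial t.d.l.c. group $G$. Suppose that:*

- **(S1)** *for every $g\in G\setminus\{1\}$ there is $e\in S$ such that $[g,e]$ is transverse;*
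- **(S2)** *$S$ is generated by its transverse elements;*
- **(S3)** *for all transverse $a,b\in S$, the element $b$ lies in the normal closure of $a$ in $S$.*

*Then (H2) holds.*

*Proof.* By (S1), $S\ne1$. Let $N\le G$ be a non-trivial subgroup normalised by $S$. By (S1), $N\cap S$ contains a transverse element. By (S3), $N$ contains all transverse elements of $S$. By (S2), $N\supseteq S$. This applies to normal subgroups of $S$ and of $G$. ∎

## 3. Proofs of Theorems A and E

**Proposition 3.1.** *For every t.d.l.c. group $H$ and every $D\subseteq \mathrm{QZ}(H)$, the pair $(H,D)$ has a hull.*

*Proof.* Fix a basis $\mathcal B$ of identity neighbourhoods in $H$ consisting of compact open subgroups. Take it countable if $H$ is second countable. Given $G_n$, let $G_{n+1}$ be the multiple HNN extension of $G_n$ with the following stable letters.

- For each $V\in\mathcal B$, there is a letter $e=e_{n,V}$ with relations $eve^{-1}=v$ for $v\in V$.
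- For each $V\in\mathcal B$ and each pair $(a,b)$ of $V$-transverse elements of $S_n$, there is a letter $t=t_{n,V,a,b}$ with relations $tvt^{-1}=v$ for $v\in V$ and $tat^{-1}=b$.

The relations of the second kind describe an isomorphism $V\times\langle a\rangle\to V\times\langle b\rangle$. So this is indeed an HNN extension, and $G_n$ embeds in $G_{n+1}$. Let $Y_{n+1}$ consist of $Y_n$ and the new letters. As explained in §2, (H1) and (H3) hold.

An element of finite order in $G_{n+1}$ is conjugate into $G_n$. By induction, every element of finite order in $G$ is conjugate into $H$. This gives (H4). We now check the hypotheses of Lemma 2.2.

(S1) Let $g\ne1$. Choose $n$ and $V\in\mathcal B$ with $g\in G_n\setminus V$, and put $e=e_{n,V}$. For $k\geq1$ the word $(geg^{-1}e^{-1})^k$ is reduced, so $[g,e]^k\notin G_n$ by Britton's lemma. Since $[g,e]\in S\le\mathrm{QZ}(G)$, this element is transverse.

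(S2) Let $s\in S_n$ and $e=e_{n,V}$ for some $V$. Every positive power of $se$ or of $e^{-1}$ has non-zero exponent sum in $e$, and so lies outside $G_n$. Thus $s=(se)e^{-1}$ is a product of two transverse elements of $S$.

(S3) Two transverse elements $a,b\in S$ lie in a common $S_n$ and are $V$-transverse for a common $V\in\mathcal B$. They are conjugate by $t_{n,V,a,b}\in S$. ∎

**Proof of Theorem A.** Let $(G,S)$ be a hull of $(H,D)$. If $D$ is dense in $H$, then $\overline S\supseteq SH=G$, so $G$ is topologically simple by (H2). If $D=H$, then $G=S$ is abstractly simple. Taking $D=\mathrm{QZ}(H)$ proves the two existence statements.

For the count, we use a family $\mathcal F$ of $2^{\aleph_0}$ pairwise non-isomorphic, $2$-generated, torsion-free solvable groups. Such a family exists by Hall's construction [H1]: every countable torsion-free abelian group is the centre of such a group (see [CMO, Lemma 4.1]).

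Suppose that $H$ is second countable with dense quasi-centre. Choose a countable subgroup $D\le \mathrm{QZ}(H)$ that is dense in $H$. For $B\in\mathcal F$, given the discrete topology, let $(G_B,S_B)$ be a hull of $(H\times B,D\times B)$. Then $G_B$ is a second countable, topologically simple envelope of $H$.

By (H2), $S_B$ is determined by the abstract group $G_B$. It contains $B$, and being countable it has only countably many $2$-generated subgroups. So each abstract isomorphism class contains $G_B$ for only countably many $B\in\mathcal F$. Hence $2^{\aleph_0}$ classes occur.

By (H4), all these envelopes are torsion-free if $H$ is.

Conversely, suppose that $\mathrm{QZ}(H)\ne1$ and that $G$ is an envelope of $H$. Then $\mathrm{QZ}(G)$ is a non-trivial normal subgroup of $G$. It is dense if $G$ is topologically simple, and equals $G$ if $G$ is abstractly simple. Intersecting with the open subgroup $H$ proves necessity. ∎

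**Proof of Theorem E.** Let $\langle i\rangle$ be a group of order $2$. Let $G_Q$ be the group constructed in Proposition 3.1 from
$$H_Q=\mathbf Z_p^d\times\langle i\rangle\times Q,\qquad D=\mathbf Z^d\times\langle i\rangle\times Q,\qquad \mathcal B=\{p^k\mathbf Z_p^d: k\ge0\}.$$
It is a second countable, topologically simple envelope of $\mathbf Z_p^d$. The construction involves no further choices, so $Q\cong Q'$ implies $G_Q\cong G_{Q'}$.

Every involution of $G_Q$ is conjugate into $H_Q$, and hence is conjugate to $i$. The edge groups of each HNN extension $G_{n+1}$ are torsion-free. So $i$ fixes exactly one vertex of its Bass–Serre tree, and $C_{G_{n+1}}(i)\le G_n$. By induction, $C_{G_Q}(i)=H_Q$.

Thus $Q$ is recovered from $G_Q$ as the centraliser of any involution modulo its largest compact subgroup. ∎

## 4. Amenable envelopes

In this section $\mathcal E$ denotes either the class of amenable abstract groups or the class of elementary amenable groups. It contains all finite groups and all abelian groups. It is closed under subgroups, quotients, extensions and directed unions.

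We will obtain (S3) by solving the equation
$$b=xax^{-1}\cdot ya^{-1}y^{-1} \tag{$*$}$$
in unknowns $x,y$ that centralise an open subgroup, without leaving $\mathcal E$.

### 4.1. Solving the equation over a central subgroup

**Lemma 4.1.** *Let $Z$ be a central subgroup of a group $C\in\mathcal E$. Then $C$ embeds in a group $C^\sharp\in\mathcal E$ in which $Z$ is central, with the following property. If $a,b\in C$ and $aZ$ has infinite order in $C/Z$, then $(*)$ has a solution $x,y\in C^\sharp$.*

*Proof.* Call a group containing $Z$ as a central subgroup a *$Z$-group*. A *$Z$-embedding* is an injective homomorphism of $Z$-groups that is the identity on $Z$.

*Step 1: a central wreath product.* Let $\Omega=C/Z$, with base point $o=Z$. For a $Z$-group $M$, let $B(M)$ be the group of functions $\Omega\to M$ with finite image. Put $W(M)=B(M)\rtimes C$, where $(c\cdot f)(\omega)=f(c^{-1}\omega)$.

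Let $A\le W(M)$ consist of the pairs $(f,z)$ in which $z\in Z$ and $f$ is finitely supported with values in $Z$. This is an abelian normal subgroup. It is centralised by $B(M)$, since $Z$ is central in $M$ and acts trivially on $\Omega$. The homomorphism
$$\varepsilon\colon A\to Z,\qquad \varepsilon(f,z)=z\prod_{\omega\in\Omega}f(\omega)$$
is therefore invariant under conjugation by $W(M)$. Hence
$$\Phi(M)=W(M)/\ker\varepsilon$$
is a $Z$-group, with central subgroup $A/\ker\varepsilon=Z$.

There are two natural homomorphisms
$$\iota_M\colon M\to\Phi(M),\qquad \tau_M\colon C\to\Phi(M).$$
The first sends $m$ to the class of the function equal to $m$ at $o$ and to $1$ elsewhere. The second is induced by the inclusion $C\le W(M)$. Each of these two subgroups of $W(M)$ meets $A$ exactly in its own copy of $Z$, on which $\varepsilon$ is the identity. So both maps are $Z$-embeddings.

A $Z$-embedding $\phi\colon M\to M'$ induces an embedding $W(M)\to W(M')$ that is the identity on $A$. It thus induces a $Z$-embedding $\Phi(\phi)\colon\Phi(M)\to\Phi(M')$, and
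$$\Phi(\phi)\circ\iota_M=\iota_{M'}\circ\phi. \tag{1}$$

The group $B(M)$ is a directed union of finite powers of $M$, indexed by the finite partitions of $\Omega$. So $M\in\mathcal E$ implies $\Phi(M)\in\mathcal E$.

*Step 2: iteration.* Put $M_0=C$ and $M_{n+1}=\Phi(M_n)$. Let $M_\infty\in\mathcal E$ be the direct limit along the maps $\iota_{M_n}$. We identify $C$ with $M_0\le M_\infty$.

Define $Z$-embeddings $\sigma_n\colon M_n\to M_{n+1}$ by $\sigma_0=\tau_C$ and $\sigma_{n+1}=\Phi(\sigma_n)$. By (1),
$$\sigma_{n+1}\circ\iota_{M_n}=\iota_{M_{n+1}}\circ\sigma_n .$$
So the $\sigma_n$ define a $Z$-embedding $\sigma\colon M_\infty\to M_\infty$. Form the ascending HNN extension
$$C^\sharp=\langle M_\infty,y\mid ymy^{-1}=\sigma(m)\ \ (m\in M_\infty)\rangle .$$
It equals $\big(\bigcup_{k\geq 0} y^{-k}M_\infty y^k\big)\rtimes\langle y\rangle$, so it belongs to $\mathcal E$. Since $\sigma$ fixes $Z$ pointwise, $Z$ is central in $C^\sharp$.

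*Step 3: the equation.* Let $a,b$ be as in the statement. The points $a^ko$, for $k\in\mathbf Z$, are distinct. Let $f\in B(C)$ equal $b$ on $\{a^ko:k\ge0\}$ and $1$ elsewhere. Then $f\,(a\cdot f)^{-1}$ equals $b$ at $o$ and $1$ elsewhere.

Writing $\bar f$ for the image of $f$ in $M_1$, we get $\iota_C(b)=[\bar f,\tau_C(a)]$. In $C^\sharp$ this reads $b=[\bar f,yay^{-1}]$. This is $(*)$ with $x=\bar fy$. ∎

### 4.2. Normal subgroups and torsion

Call a group $K$ with a subgroup $V$ *$V$-admissible* if $V$ is normal in $K$, the subgroup $VC_K(V)$ has finite index in $K$, and $K/V\in\mathcal E$. We will use the following observation.

> **(†)** Suppose that $K$ is $V$-admissible and that $K'$ is generated by $K$ and elements centralising $V$. Then $V$ is normal in $K'$ and $K'=KC_{K'}(V)$. Hence $K'$ is $V$-admissible provided that $K'/V\in\mathcal E$.

**Lemma 4.2.** *Let $K$ be $V$-admissible and let $a,b\in K$ be $V$-transverse. Then $K$ embeds in a $V$-admissible group $K^+=\langle K,x,y\rangle$ in which $x,y$ centralise $V$ and satisfy $(*)$. Moreover, $K^+$ is torsion-free if $K$ is.*

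*Proof.* *Step 1: a solution that may create torsion.* Put $C=C_K(V)$ and $Z=C\cap V$. Then $Z$ is central in both $C$ and $V$. Since $C/Z$ embeds in $K/V$, we have $C\in\mathcal E$. Take $C^\sharp$ from Lemma 4.1 and form the central product
$$P=(C^\sharp\times V)/\{(z,z^{-1}):z\in Z\}.$$
It contains $C^\sharp$ and $V$ as commuting normal subgroups. It also contains $CV$, which is the central product of $C$ and $V$ over $Z$.

Let $r_1,\dots,r_m$ be coset representatives of the normal subgroup $CV$ in $K$. The Kaloujnine–Krasner embedding is an injective homomorphism
$$\rho\colon K\to (CV)^m\rtimes \mathrm{Sym}(m)\le P^m\rtimes\mathrm{Sym}(m)$$
with $\rho(k)=(r_j^{-1}kr_j)_{j}$ for $k\in CV$. The subgroup $J=(C^\sharp)^m$ is normal in $P^m\rtimes\mathrm{Sym}(m)$ and centralises $\rho(V)\le V^m$.

Put $K^*=J\rho(K)$. Then $\rho(V)$ is normal in $K^*$. Since $J$ and $K/V$ belong to $\mathcal E$, so does $K^*/\rho(V)$.

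The coordinates of $\rho(a)$ and $\rho(b)$ lie in $C$, and those of $\rho(a)$ have infinite order modulo $Z$. Applying Lemma 4.1 in each coordinate gives $x^*,y^*\in J$ that solve $(*)$ for the pair $\rho(a),\rho(b)$.

*Step 2: the universal solution.* Let
$$E=\langle K,x,y\mid [x,V]=[y,V]=1,\ \ b=xax^{-1}ya^{-1}y^{-1}\rangle .$$
This is the fundamental group of a graph of groups with two vertex groups, $K$ and $V\times F$, where $F$ is free on $\alpha,\beta$. Three edges join the two vertices. They identify
$$V\times\langle b\rangle\cong V\times\langle\alpha\beta^{-1}\rangle,\qquad V\times\langle a\rangle\cong V\times\langle\alpha\rangle,\qquad V\times\langle a\rangle\cong V\times\langle\beta\rangle,$$
each by the identity on $V$. The first edge is the maximal subtree, and the other two have stable letters $x$ and $y$. Eliminating $\alpha=xax^{-1}$ and $\beta=yay^{-1}$ gives the displayed presentation.

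By Step 1, $\rho$ extends to a homomorphism $\phi\colon E\to K^*$ with $x\mapsto x^*$ and $y\mapsto y^*$. Put
$$R=\ker\phi,\qquad K^+=E/[R,R].$$
Since $K\cap R=1$, the group $K$ embeds in $K^+$. The natural map $K^+/V\to K^*/\rho(V)$ has abelian kernel, namely the image of $R$. So $K^+/V\in\mathcal E$, and $K^+$ is $V$-admissible by (†).

*Step 3: torsion.* Assume that $K$ is torsion-free. Let $g\in E$ satisfy $g^k\in[R,R]$ for some $k\ge1$. Put $E_0=\langle g\rangle R$, so that $\phi(E_0)$ is finite and cyclic.

We claim that $E_0$ is free. The map $\phi$ is injective on every conjugate of $K$. Hence $E_0$ meets each such conjugate in a finite group, and therefore trivially. So $E_0$ acts on the Bass–Serre tree of $E$ with trivial edge stabilisers. Each vertex stabiliser is trivial or is conjugate to a subgroup of $V\times F$ meeting $V$ trivially. Such a subgroup embeds in $F$ and is free. Thus $E_0$ is a free product of free groups, which proves the claim.

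We finish with the classical argument for quotients of free groups by $[R,R]$. The abelianisation of $E_0$ is torsion-free, so $g\in[E_0,E_0]$. Since $E_0/R$ is cyclic, it follows that $g\in R$. The group $R\le E_0$ is also free, so $R/[R,R]$ is torsion-free and $g\in[R,R]$. Hence $K^+$ is torsion-free. ∎

### 4.3. Construction of the envelopes

Call a t.d.l.c. group $H$ *tame* if $VC_H(V)$ has finite index in $H$ for some compact open subgroup $V$. Groups with open centre are tame. So is the product of a tame group with a discrete group.

**Lemma 4.3.** *A compactly generated t.d.l.c. group with dense quasi-centre is tame. In a tame group $H$, the compact open normal subgroups $W$ with $[H:WC_H(W)]<\infty$ form a basis of identity neighbourhoods.*

*Proof.* Let $H$ be compactly generated with dense quasi-centre, and let $U$ be a compact open subgroup. A compact generating set is covered by finitely many cosets $q_jU$ with $q_j\in\mathrm{QZ}(H)$. Choose an open normal subgroup $V$ of $U$ centralised by all the $q_j$. Then $V$ and $C_H(V)$ are normal in $H$, and $H=C_H(V)U$. So $H$ is tame.

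Now let $V$ witness tameness of a group $H$, and let $W\le V$ be open. Then $WC_H(W)$ contains $WC_H(V)$, so it has finite index in $H$. In particular, $W$ has finitely many conjugates. Its normal core is therefore an open subgroup of $V$, to which the same index bound applies. ∎

**Proposition 4.4.** *Let $H$ be a second countable, tame t.d.l.c. group whose quotients by compact open normal subgroups belong to $\mathcal E$. Let $D\subseteq\mathrm{QZ}(H)$. Then $(H,D)$ has a hull $G$ that is an ascending union of open subgroups $G_n$, where each $G_n$ has a compact open normal subgroup $V_n\le H$ with $G_n/V_n\in\mathcal E$.*

*Proof.* By Lemma 4.3, there is a basis of identity neighbourhoods $V_0\ge V_1\ge\cdots$ consisting of compact open subgroups such that $H$ is $V_n$-admissible for every $n$. We construct a chain as in §2 in which $Y_n$ centralises $V_n$ and $G_n$ is $V_n$-admissible.

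Given $G_n$, first form
$$G_n'=\big(\mathbf Z[G_n/V_n]\rtimes G_n\big)\times\langle t_n\rangle ,$$
where $\mathbf Z[G_n/V_n]$ is the permutation module and $t_n$ has infinite order. Let $e_n$ be the basis vector of the trivial coset. Then $G_n'=\langle G_n,e_n,t_n\rangle$, and both $e_n$ and $t_n$ centralise $V_n$. By (†), $G'_n$ is $V_n$-admissible.

Next, well-order the pairs $(a,b)$ of $V_n$-transverse elements of $S_n$. Starting from $G_n'$, apply Lemma 4.2 to each pair in turn, taking unions at limit stages. Admissibility persists at limit stages, by (†) and the closure of $\mathcal E$ under directed unions. Let $G_{n+1}$ be the resulting group. Let $Y_{n+1}$ consist of $Y_n$, the elements $e_n,t_n$, and all the solutions $x,y$ just adjoined.

The set $Y_{n+1}$ centralises $V_n$, and hence $V_{n+1}$. Since $G_{n+1}/V_n\in\mathcal E$ and $V_n/V_{n+1}$ is finite, (†) applied to $H$ shows that $G_{n+1}$ is $V_{n+1}$-admissible. This completes the induction.

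Properties (H1) and (H3) hold as explained in §2. Every step preserves torsion-freeness, which gives (H4). For (H2) we apply Lemma 2.2.

(S1) Given $g\neq1$, choose $n$ with $g\in G_n\setminus V_n$. Then $[g,e_n]$ is the non-zero vector $g\cdot e_n-e_n$ of $\mathbf Z[G_n/V_n]$. This group is torsion-free, centralises $V_n$ and meets $V_n$ trivially. So $[g,e_n]$ is $V_n$-transverse.

(S2) Given $s\in S$, choose $n$ such that $s\in S_n$ and $s$ centralises $V_n$. Then $s=(st_n)t_n^{-1}$, and both factors are $V_n$-transverse elements of $S$.

(S3) Transverse elements $a,b\in S$ are $V_n$-transverse elements of $S_n$ for all large $n$. So $(*)$ has a solution in $Y_{n+1}\subseteq S$. ∎

**Proof of Theorem B.** The group $H$ is tame by Lemma 4.3, or directly if its centre is open. Hence $H\times B$ is tame for each of the solvable groups $B\in\mathcal F$.

Let $\mathcal E$ be the class of elementary amenable groups if $H$ belongs to it, and the class of amenable groups otherwise. Proposition 4.4 applies to $H$ and to every $H\times B$. The proof of Theorem A used only (H1)–(H4), so we may run it with these hulls.

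Each $G_n$ is amenable, since it has a compact normal subgroup with amenable discrete quotient. So $G$ is amenable, being an ascending union of amenable open subgroups. If $H$ is elementary amenable, then so are $V_n$ and $G_n/V_n$. Hence so are $G_n$ and $G$. ∎

The proof works for every tame $H$. I do not know whether tameness can be dropped.

**Proof of Corollary C.** For (1) and (2), apply Theorem B to $H=\mathbf Z_p^d$.

For (3), suppose that the adjoint representation of $H$ is trivial. Then its Lie algebra is abelian and $\mathrm{QZ}(H)=H$, so Theorem A gives the required envelope.

Conversely, let $G$ be a topologically simple $p$-adic Lie group with abelian Lie algebra. Then $G$ is discrete or has a non-trivial abelian open subgroup. In both cases $\mathrm{QZ}(G)$ is a non-trivial open normal subgroup, so it equals $G$. Every closed subgroup $H\le G$ therefore satisfies $\mathrm{QZ}(H)=H$. ∎

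## 5. Compactly generated extensions

We recall the construction of [BZ]. Let a group $\Gamma$ act faithfully on a countably infinite set $\Omega$. Put $X=(\{0,1\}^{\mathbf N})^\Omega$, and identify permutations of $\Omega$ with the homeomorphisms of $X$ that permute coordinates accordingly.

Let $\psi$ assign a finite binary word to each $\omega\in\Omega$, with all but finitely many words empty. Let $h_\psi\colon X\to X$ prepend $\psi(\omega)$ in each coordinate $\omega$. Its image is called a *brick*.

The twisted Brin–Thompson group $T(\Gamma)$ consists of the homeomorphisms of $X$ that are given, on the pieces $h_\varphi(X)$ of some finite partition into bricks, by maps $h_\psi\gamma h_\varphi^{-1}$ with $\gamma\in\Gamma$. It contains $\Gamma$ and $T(1)$.

For $\omega\in\Omega$, define a homomorphism $\iota_\omega\colon\Gamma\to T(\Gamma)$ as follows. Let $\psi$ be the word $1$ at $\omega$ and empty elsewhere. Then $\iota_\omega(\gamma)$ is $h_\psi\gamma h_\psi^{-1}$ on $h_\psi(X)$ and the identity on the other half of $X$.

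We use three facts from [BZ, §3].

- **(T1)** $T(\Gamma)$ is simple.
- **(T2)** For any $\omega\in\Omega$, the group $T(\Gamma)$ is generated by $T(1)$ and $\iota_\omega(\Gamma)$.
- **(T3)** For a two-element set $e\subset\Omega$, let $T_e\le T(1)$ be the copy of Brin's group $2V$ acting on the coordinates in $e$. The groups $T_e$ generate $T(1)$ as $e$ ranges over the edges of any connected graph with vertex set $\Omega$.

The group $2V$ is finitely generated, infinite and simple [B].

**Proof of Theorem D.** *Step 1: a compactly generated envelope of $H$.* Choose an open subgroup $U\cong\mathbf Z_p^d$ of $H$, and write $H=\langle U,g_1,g_2,\dots\rangle$. Let
$$H_1=\langle H,s\mid sus^{-1}=u^p\ \ (u\in U)\rangle .$$
Each $g_j$ centralises $s^{n_j}Us^{-n_j}$ for some $n_j\geq0$. So $c_j=s^{-n_j}g_js^{n_j}$ centralises $U$.

Following [HNN], let $F$ be free on $\alpha,\beta$, and put
$$H_2=H_1*_U(U\times F),\qquad \alpha_j=\beta^j\alpha\beta^{-j}.$$
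The $\alpha_j$ freely generate a subgroup of $F$. The retraction $H_2\to F$ that kills $H_1$ sends $c_j\alpha_j$ to $\alpha_j$. Hence the $c_j\alpha_j$ also freely generate a subgroup, which centralises $U$ and meets it trivially. We may therefore form the HNN extension
$$L=\langle H_2,t\mid tut^{-1}=u\ \ (u\in U),\quad t\alpha_jt^{-1}=c_j\alpha_j\ \ (j\ge1)\rangle .$$

By Lemma 2.1, $L$ is a second countable envelope of $H$. Since $c_j=[t,\alpha_j]$, we have $L=\langle U,s,\alpha,\beta,t\rangle$.

Let $\Sigma$ be the finite set consisting of $\alpha,\beta,t$ and a $\mathbf Z_p$-basis of $U$. Let $\Gamma$ be its normal closure in $L$. Then $\Gamma$ is a countable subgroup of $\mathrm{QZ}(L)$. It contains every $g_j$ and a dense subgroup of $U$.

*Step 2: the simple group.* The group $L$ acts faithfully on the countably infinite set $\Omega=L/U$, because $\bigcap_n s^nUs^{-n}=1$. So we regard $L$ as a group of homeomorphisms of $X$. Put $T=T(\Gamma)$, a countable group.

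For $l\in L$ we have $lh_\psi l^{-1}=h_{l\psi}$, where $(l\psi)(\omega)=\psi(l^{-1}\omega)$. Since $\Gamma$ is normal in $L$, it follows that $L$ normalises $T$.

An element of $T$ is described using finitely many coordinates and finitely many elements of $\Gamma$. It commutes with every $l\in L$ that fixes these coordinates and centralises these elements. Such $l$ form an open subgroup of $L$. By Lemma 2.1, $\widehat L=TL$ is therefore a second countable envelope of $L$, and $T\le\mathrm{QZ}(\widehat L)$.

Let $G$ be the closure of $T$ in $\widehat L$. Since $T\cap U$ is dense in $U$, we have $G=TU$. This is an open normal subgroup containing $H$, and $\widehat L=G\langle s\rangle$. We have $G\le \mathrm{QZ}(\widehat L)$, whereas no $s^k$ with $k\ne0$ is quasi-central, since $d\ge1$. Thus
$$\widehat L=G\rtimes\langle s\rangle\cong G\rtimes\mathbf Z .$$

Every non-trivial $g\in\widehat L$ moves some brick off itself. That brick supports a non-trivial element $w\in T$, and then $1\ne[g,w]\in T$. By (T1), every non-trivial subgroup of $\widehat L$ normalised by $T$ contains $T$. Hence $G$ is topologically simple and lies in every non-trivial closed normal subgroup of $\widehat L$.

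*Step 3: compact generation.* Let $o=U\in\Omega$. Let $\Lambda\le\widehat L$ be generated by $L$, the finite set $\iota_o(\Sigma)$, and the four finitely generated groups $T_{\{o,ro\}}$ with $r\in\{s,\alpha,\beta,t\}$. It is compactly generated. We show that $\Lambda=\widehat L$.

The $L$-translates of the four edges $\{o,ro\}$ form a connected graph on $\Omega$, because $L=\langle U,s,\alpha,\beta,t\rangle$. Since $lT_el^{-1}=T_{le}$, (T3) gives $T(1)\le\Lambda$.

For $\omega,\omega'\in\Omega$, some element of $T(1)$ maps the two halves of $X$ in direction $\omega$ to the corresponding halves in direction $\omega'$ by maps $h_\psi h_\varphi^{-1}$. It conjugates $\iota_\omega(\gamma)$ to $\iota_{\omega'}(\gamma)$ for every $\gamma\in\Gamma$. We also have
$$l\,\iota_o(\gamma)\,l^{-1}=\iota_{lo}(l\gamma l^{-1})\qquad(l\in L).$$
So $\{\gamma\in\Gamma:\iota_o(\gamma)\in\Lambda\}$ is a normal subgroup of $L$. It contains $\Sigma$, and hence equals $\Gamma$. By (T2), $T\le\Lambda$, and so $\Lambda=\widehat L$. ∎

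**Corollary 5.1.** *For every prime $p$ and every $d\ge1$, there is a compactly generated $p$-adic Lie group $\widehat L$ of dimension $d$ with the following property. There are no closed subgroups $Z\lhd K\lhd\widehat L$ such that $Z$ is abelian, $K/Z$ is discrete, and $\widehat L/K$ embeds in some $\mathrm{GL}_m(\mathbf Q_p)$.*

*Proof.* Take the group $\widehat L=G\rtimes\mathbf Z$ constructed above from $H=\mathbf Z_p^d$, and suppose that $Z$ and $K$ exist.

The group $\widehat L$ contains the finitely generated infinite simple group $2V$. Finitely generated linear groups are residually finite by Mal'cev's theorem, so $\widehat L$ is not linear. Thus $K\ne1$, and hence $K\supseteq G$.

Then $Z\cap G$ is an open abelian normal subgroup of $G$. This is impossible, because $G$ is non-discrete, non-abelian and topologically simple. ∎
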